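\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introgen}{Theorem \ref{ThmGen}}
\newtheorem*{introsyz}{Theorem \ref{ThmSyz}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[The colorful Helly theorem for syzygies]
{The colorful Helly theorem for syzygies and Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fl{\o}ystad's syzygetic version of the colorful
Helly theorem, over an arbitrary field. It consists of one long exact
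sequence and one comparison of coefficients in a Hilbert series. The
argument also determines by how much each Betti number exceeds its lower
bound, and it proves the colorful Helly theorem for ideals directly.
\end{abstract}

\maketitle

{\small 2020 MSC: Primary 13D02. Secondary 13D40, 52A35.}

\section{Introduction}

The colorful Helly theorem of Lov\'asz and B\'ar\'any \cite{Ba} concerns
$d+1$ finite families of convex sets in $\mathbb{R}^d$. If no family has a
common point, then one can pick a set from each family so that the chosen
sets have no common point. Kalai and Meshulam \cite{KM} extended this to
$d$-Leray complexes, that is, to squarefree monomial ideals of regularity at
most $d+1$. Fl{\o}ystad \cite{Fl} found that the ideal need not be monomial.

Let $S$ be a polynomial ring in which each variable has one of $r$ colors,
graded by $\NN^r$ accordingly. Let $I \subseteq S$ be a multigraded ideal
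which for each color contains a nonzero form in the variables of that color
alone. (Definitions are collected in Subsection \ref{SubMain}.) The first
theorem of \cite{Fl} reads as follows.

\begin{introgen}
If $I$ is $(d+1)$-regular, then $I_\ba \neq 0$ for all $\ba \in \NN^r$ of
total degree $d+1$.
\end{introgen}

It is deduced there from the main theorem, which treats all the syzygies.

\begin{introsyz}
Assume that $I$ is $(d+1)$-regular and generated in degree $d+1$. For
$l \geq 1$ let $\Omega^l$ be the $l$-th syzygy module of $S/I$ in an
$\NN^r$-graded free resolution. If $\ba \in \NN^r$ has total degree $d+l$
and $s$ nonzero coordinates, then
\[ \dim_\kk (\Omega^l)_\ba \geq \binom{s-1}{l-1}. \]
\end{introsyz}

The proof in \cite{Fl} maps $S$ to a polynomial ring $T$ with one variable
of each color. It compares four resolutions: those of $I$, of a power of the
maximal ideal of $T$, and of a complete intersection in each ring. Duality
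for artinian modules controls the comparison in homological degree $r$. A
descending induction through the explicit Eliahou--Kervaire differential
then reaches the lower degrees. The author points out that he knows no
direct proof of Theorem \ref{ThmGen}.

Of this we keep only the map $S \to T$. Tensoring the minimal resolution of
$S/I$ with $T$ gives a complex whose homology has finite length. This forces
the $j$-th homology to vanish above degree $d+j$, and the case $j=0$ gives
Theorem \ref{ThmGen}. If the resolution is linear, at most one homology
group survives in each multidegree, so the Euler characteristic there has a
known sign. These signs give Theorem \ref{ThmSyz}, in the form of the exact
formula \eqref{EqExact}. No duality, comparison map or explicit resolution
is needed.

The tools are classical. Degree bounds for complexes that are exact outside
a small set go back to Gruson, Lazarsfeld and Peskine \cite{GLP}. The
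vanishing we use also follows from the bound of Eisenbud, Huneke and Ulrich
on the regularity of Tor \cite[Corollary 3.1]{EHU}; for $j=0$ see also
Caviglia \cite{Ca}. We prove it from scratch in a few lines, by the kind of
induction that Aramova and Herzog \cite{AH} use for Koszul homology. Reading
the Betti numbers of a pure resolution from a Hilbert series is familiar
from Herzog and K\"uhl \cite{HK}. Our contribution is to notice that this
vanishing and this count suffice for Theorem \ref{ThmSyz}, of which we know
no earlier proof other than the original one. In a related direction,
McGinnis \cite{Mc} has recently used Koszul homology and multigraded generic
initial ideals to prove the optimal colorful fractional Helly theorem for
$d$-Leray complexes.

\medskip
Section \ref{SecFin} contains the vanishing lemma. In Section \ref{SecCol}
we state and prove Theorems \ref{ThmGen} and \ref{ThmSyz}. On the way we
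recover the remaining main result of \cite{Fl}, a comparison of
regularities.

\section{Complexes with homology of finite length} \label{SecFin}

Let $K$ be a field and let $T = K[y_1,\ldots,y_r]$ be graded by total
degree. Differentials are homogeneous of degree zero.

\begin{lemma} \label{LemVan}
Let $G$ be a complex of finitely generated graded free $T$-modules, and let
$d$ be an integer. Suppose that for all $j$ the module $G_j$ is generated in
degrees $\leq d+j$ and $\dim_K H_j(G)$ is finite. Then $H_j(G)_n = 0$
whenever $n > d+j$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then already $(G_j)_n = 0$ for $n > d+j$.
If $r>0$, put $\overline{G} = G/y_rG$. This is a complex of free modules
over $K[y_1,\ldots,y_{r-1}]$ with generators in the same degrees as those
of $G$. The long exact sequence of
\[ 0 \longrightarrow G(-1) \xrightarrow{\;y_r\;} G \longrightarrow
   \overline{G} \longrightarrow 0 \]
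shows that each $H_j(\overline{G})$ is finite dimensional, so the lemma
holds for $\overline{G}$. The same sequence contains
\[ H_{j+1}(\overline{G})_{n+1} \longrightarrow H_j(G)_n
   \xrightarrow{\;y_r\;} H_j(G)_{n+1}, \]
and for $n > d+j$ the first term is zero. For such $n$ we therefore have
injections
$H_j(G)_n \hookrightarrow H_j(G)_{n+1} \hookrightarrow H_j(G)_{n+2}
\hookrightarrow \cdots$. As $H_j(G)$ vanishes in large degrees,
$H_j(G)_n = 0$.
\end{proof}

\section{Colorful syzygies of ideals} \label{SecCol}

\subsection{Main results} \label{SubMain}

Let $\kk$ be any field and $S = \kk[X]$, where the finite set $X$ is the
disjoint union of $X_1,\ldots,X_r$. The variables in $X_i$ have as
multidegree the unit vector $e_i \in \NN^r$. For $\ba \in \NN^r$ write
$|\ba| = \sum_i a_i$ and $\supp \ba = \{ i : a_i > 0\}$. For
$\sigma \subseteq \{1,\ldots,r\}$ write $e_\sigma = \sum_{i\in\sigma} e_i$.

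Throughout this section $d \geq 0$, and $I$ is a proper $\NN^r$-graded ideal
having an element of each \emph{pure color}. This means that for
$i = 1,\ldots,r$ there is a nonzero $P_i \in I$ of multidegree $n_ie_i$ for
some $n_i>0$. Let $F$ be the minimal $\NN^r$-graded free resolution of
$S/I$, with terms
\[ F_j = \bigoplus_{\ba \in \NN^r} S(-\ba)^{\beta_{j,\ba}},
   \qquad F_0 = S. \]
The ideal $I$ is \emph{$(d+1)$-regular}, written $\reg I \leq d+1$, if every
$F_j$ is generated in total degrees $\leq d+j$. If moreover $I$ is generated
in degree $d+1$, then by minimality $F_j$ is generated in total degree
exactly $d+j$ for all $j \geq 1$, and the resolution is called
\emph{linear}.

The next two statements are Theorems 4.1 and 4.3 of \cite{Fl}.

\begin{theorem}[Fl{\o}ystad] \label{ThmGen}
If $I$ is $(d+1)$-regular, then $I_\ba \neq 0$ for all $\ba \in \NN^r$ of
total degree $d+1$.
\end{theorem}

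\begin{theorem}[Fl{\o}ystad] \label{ThmSyz}
Assume that $I$ is $(d+1)$-regular and generated in degree $d+1$. For
$l \geq 1$ let $\Omega^l$ be the $l$-th syzygy module of $S/I$ in an
$\NN^r$-graded free resolution. If $\ba \in \NN^r$ has total degree $d+l$
and $s$ nonzero coordinates, then
\[ \dim_\kk (\Omega^l)_\ba \geq \binom{s-1}{l-1}. \]
\end{theorem}

Here $\Omega^l$ is the image of the $l$-th differential, so that
$\Omega^1 = I$ for the resolution $F$.

\subsection{Passing to one variable of each color}

Choose a field $K \supseteq \kk$ and a point $\lambda \in K^X$ at which no
$P_i$ vanishes. For instance, let the $\lambda_x$ be indeterminates and $K$
the field of rational functions in them. Give $T = K[y_1,\ldots,y_r]$ the
$\NN^r$-grading with $K$ in degree zero and $\deg y_i = e_i$. As in
\cite{Fl}, consider the $\kk$-algebra map
\[ p_\lambda : S \longrightarrow T, \qquad
   x \longmapsto \lambda_x y_i \quad \text{for } x \in X_i. \]
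It sends a form $f$ of multidegree $\ba$ to $f(\lambda)\by^\ba$. Put
\[ G = F \otimes_S T, \qquad H_j = H_j(G) = \Tor_j^S(S/I,T). \]
Thus $G$ is an $\NN^r$-graded complex with
$G_j = \bigoplus_\ba T(-\ba)^{\beta_{j,\ba}}$.

Since $P_i$ annihilates $S/I$, its image $P_i(\lambda)y_i^{n_i}$ annihilates
$H_j$. So the finitely generated $T$-module $H_j$ is killed by a power of
each variable, and is finite dimensional over $K$. When $I$ is
$(d+1)$-regular, Lemma \ref{LemVan} now gives
\begin{equation} \label{EqVan}
 (H_j)_\bb = 0 \qquad \text{for } |\bb| > d+j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmGen}]
By \eqref{EqVan}, the monomial $\by^\ba$ is zero in
$H_0 = T/p_\lambda(I)T$. Hence $I$ contains a nonzero form whose multidegree
is at most $\ba$ in every coordinate. Multiplying it by a suitable monomial
gives a nonzero element of $I_\ba$.
\end{proof}

The case $j=0$ also gives \cite[Theorem 4.7]{Fl}, which is not needed in
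what follows.

\begin{corollary}[Fl{\o}ystad]
If $J \subseteq T$ is a homogeneous ideal containing $p_\lambda(I)$, then
$\reg J \leq \reg I$.
\end{corollary}

\begin{proof}
Let $d+1 = \reg I$. Being a quotient of $H_0$, the ring $T/J$ vanishes above
degree $d$. So the $j$-th term of the Koszul complex that computes
$\Tor^T(T/J,K)$ vanishes above degree $d+j$.
\end{proof}

\subsection{Counting the syzygies}

\begin{proof}[Proof of Theorem \ref{ThmSyz}]
Every $\NN^r$-graded free resolution of $S/I$ has $F$ as a direct summand,
and the $l$-th syzygy module in $F$ has $\beta_{l,\ba}$ minimal generators
of multidegree $\ba$. So it suffices to show that
$\beta_{l,\ba} \geq \binom{s-1}{l-1}$.

For $\bb \in \NN^r$ consider the Euler characteristic
\[ \chi(\bb) = \sum_j (-1)^j \dim_K (G_j)_\bb
             = \sum_j (-1)^j \dim_K (H_j)_\bb. \]
If $|\bb| \leq d$, then by linearity only $(G_0)_\bb = K\by^\bb$ contributes
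to the first sum. If $|\bb| = d+j$ with $j \geq 1$, then $(H_i)_\bb$
vanishes for $i<j$ by \eqref{EqVan}, and for $i>j$ because $(G_i)_\bb = 0$.
Therefore
\begin{equation} \label{EqChi}
 \chi(\bb) =
 \begin{cases}
   1 & \text{if } |\bb| \leq d, \\
   (-1)^j \dim_K (H_j)_\bb & \text{if } |\bb| = d+j,\ j \geq 1.
 \end{cases}
\end{equation}

The Hilbert series of $T(-\bb)$ is $\bt^\bb/\prod_i (1-t_i)$, so
\[ \sum_{j,\bb} (-1)^j \beta_{j,\bb}\, \bt^\bb
   = \prod_{i=1}^r (1-t_i) \cdot \sum_{\bb \in \NN^r} \chi(\bb)\, \bt^\bb. \]
Compare the coefficients of $\bt^\ba$. On the left only $j=l$ contributes,
again by linearity, and we get
\[ \beta_{l,\ba} = \sum_{\sigma \subseteq \supp \ba}
   (-1)^{l-|\sigma|}\, \chi(\ba - e_\sigma). \]
Now insert \eqref{EqChi}, noting that $|\ba - e_\sigma| = d+l-|\sigma|$.
By Pascal's rule, the terms with $|\sigma| \geq l$ add up to the telescoping
sum
\[ \sum_{k \geq l} (-1)^{k-l} \binom{s}{k}
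   = \sum_{k \geq l} (-1)^{k-l}
     \left[ \binom{s-1}{k-1} + \binom{s-1}{k} \right]
   = \binom{s-1}{l-1}. \]
In each term with $|\sigma| < l$ the two signs cancel. Hence
\begin{equation} \label{EqExact}
 \beta_{l,\ba} = \binom{s-1}{l-1} +
 \sum_{\substack{\sigma \subseteq \supp \ba \\ |\sigma| < l}}
 \dim_K \bigl(H_{l-|\sigma|}\bigr)_{\ba - e_\sigma},
\end{equation}
and the last sum is nonnegative.
\end{proof}

\begin{example}
Let $x_1,x_2$ have the first color and $z$ the second, and take
$I = (x_1,x_2,z)$, so that $d=0$. With $K = \kk$ and $\lambda = (1,0,1)$ we
have $T \cong S/(x_2)$. The only higher homology of $G$ is $H_1 \cong \kk$,
in multidegree $(1,0)$. Formula \eqref{EqExact} gives
\begin{gather*}
 \beta_{1,(1,0)} = 1+1, \qquad \beta_{1,(0,1)} = 1+0, \\
 \beta_{2,(1,1)} = 1+1, \qquad \beta_{2,(2,0)} = 0+1, \qquad
 \beta_{3,(2,1)} = 0+1,
\end{gather*}
in agreement with the Koszul complex on $x_1,x_2,z$.
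\end{example}

The formula also tells us which ideals attain all the bounds.

\begin{corollary}
Let $I$ be as in Theorem \ref{ThmSyz}. The equality
$\beta_{l,\ba} = \binom{s-1}{l-1}$ holds for all $l \geq 1$ and all $\ba$
with $|\ba| = d+l$ if and only if $S/I$ has projective dimension at
most $r$.
\end{corollary}

\begin{proof}
If all the equalities hold, then $F_l = 0$ for $l>r$, since $s \leq r$. If
one of them fails, then by \eqref{EqExact} we have $(H_j)_\bb \neq 0$ for
some $j \geq 1$ and some $\bb$ with $|\bb| = d+j$. Apply \eqref{EqExact}
with $l = j+r$ and $\ba = \bb + (1,\ldots,1)$. The term with
$\sigma = \{1,\ldots,r\}$ is positive, so $F_{j+r} \neq 0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AH} A.~Aramova and J.~Herzog,
\emph{Almost regular sequences and Betti numbers},
Amer. J. Math. \textbf{122} (2000), 689--719.

\bibitem{Ba} I.~B\'ar\'any,
\emph{A generalization of Carath\'eodory's theorem},
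Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{Ca} G.~Caviglia,
\emph{Bounds on the Castelnuovo--Mumford regularity of tensor products},
Proc. Amer. Math. Soc. \textbf{135} (2007), 1949--1957.

\bibitem{EHU} D.~Eisenbud, C.~Huneke and B.~Ulrich,
\emph{The regularity of Tor and graded Betti numbers},
Amer. J. Math. \textbf{128} (2006), 573--605; arXiv:math/0405373.

\bibitem{Fl} G.~Fl{\o}ystad,
\emph{The colorful Helly theorem and colorful resolutions of ideals},
arXiv:0809.3366 (2008).

\bibitem{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine,
\emph{On a theorem of Castelnuovo, and the equations defining space curves},
Invent. Math. \textbf{72} (1983), 491--506.

\bibitem{HK} J.~Herzog and M.~K\"uhl,
\emph{On the Betti numbers of finite pure and linear resolutions},
Comm. Algebra \textbf{12} (1984), 1627--1646.

\bibitem{KM} G.~Kalai and R.~Meshulam,
\emph{A topological colorful Helly theorem},
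Adv. Math. \textbf{191} (2005), 305--311.

\bibitem{Mc} D.~McGinnis,
\emph{Multi-graded generic initial ideals, regularity, and the optimal
colorful fractional Helly theorem for $d$-Leray complexes},
arXiv:2608.25891 (2026).

\end{thebibliography}

\end{document}
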